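\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textheight=630pt,textwidth=468pt,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\mean}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{An elementary proof of analysis $\ell_1$-recovery\\
with frames and Gaussian measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kabanava and Rauhut gave explicit numbers of Gaussian measurements that suffice for
the nonuniform and the uniform recovery of cosparse signals with respect to a frame.
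We give a short, self-contained proof of both theorems, including stability and
robustness, with the same or better constants. No comparison inequality for Gaussian
processes is used. Instead, the measurements are added one at a time, and a
one-dimensional integration shows that each of them removes a chi-square degree of
freedom from a squared Gaussian supremum. The frame is handled by passing to its
dual, and a single width estimate serves both theorems.
\end{abstract}

\medskip
{\bf Keywords:} compressive sensing, analysis $\ell_1$-minimization, frames,
Gaussian random matrices, escape through a mesh.

\section{Introduction}

A signal with enough structure can be reconstructed from far fewer linear
measurements than its dimension. This is the subject of compressive sensing
\cite{FR}. In the analysis model \cite{CENR,NDEG}, the structure is that a known
linear transform of the signal has many vanishing entries, and the reconstruction
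minimizes the $\ell_1$-norm of this transform.

For transforms given by a frame, Kabanava and Rauhut \cite{KR} found out, with
explicit constants, how many Gaussian measurements are enough. Their argument rests
on Gordon's min--max comparison lemma and on concentration of measure. It continues
with convex duality in the nonuniform case, and with null space properties and a
block decomposition in the uniform case.

The purpose of this paper is to obtain their results by simpler means. Beyond
calculus and the inequalities of Jensen and Cauchy--Schwarz, we use only the rotation
invariance of the Gaussian distribution, Gaussian integration by parts, and the fact
that a finite measure on $[0,\infty)$ is determined by its Laplace transform.

\subsection{Problem statement and main results}

Let $\Omega\in\RR^{p\times d}$ be a frame with bounds $A,B>0$, that is,
\[
A\norm{v}_2^2\le\norm{\Omega v}_2^2\le B\norm{v}_2^2
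\qquad\text{for all }v\in\RR^d .
\]
Let $M\in\RR^{m\times d}$ be a Gaussian random matrix, meaning that its entries are
independent and standard normal. Given $y=Mx$, one estimates $x\in\RR^d$ by solving
\begin{equation}\label{eqP}
\min_{z\in\RR^d}\norm{\Omega z}_1\quad\text{subject to}\quad Mz=y .
\end{equation}
If $y=Mx+w$ with noise $\norm{w}_2\le\eta$, one solves instead
\begin{equation}\label{eqPnoise}
\min_{z\in\RR^d}\norm{\Omega z}_1\quad\text{subject to}\quad\norm{Mz-y}_2\le\eta .
\end{equation}
Throughout, $s$ is an integer with $1\le s\le p$, and $0<\eps<1$.

\begin{definition}
A vector $x$ is \emph{$(p-s)$-cosparse} if $\Omega x$ has at most $s$ nonzero
entries. For arbitrary $x$, we write $\sigma_s(\Omega x)_1$ for the sum of the $p-s$
smallest absolute entries of $\Omega x$.
\end{definition}

The first main result of \cite{KR} concerns a signal that is fixed before $M$ is drawn.

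\begin{theorem}\label{thNonuniform}
Let $x\in\RR^d$ be $(p-s)$-cosparse, and suppose that
\begin{equation}\label{eqMnonuniform}
\frac{m^2}{m+1}\ge\frac{2Bs}{A}
\left(\sqrt{\ln\frac{ep}{s}}+\sqrt{\frac{A\ln(\eps^{-1})}{Bs}}\right)^2 .
\end{equation}
Then, with probability at least $1-\eps$, problem \eqref{eqP} with $y=Mx$ has $x$ as
its only solution.
\end{theorem}

To leading order, this asks for $2(B/A)s\ln(ep/s)$ measurements. The second main
result covers all signals with one draw of $M$, whether or not they are exactly cosparse.

\begin{theorem}\label{thUniform}
Let $0<\rho<1$ and $c=1+\rho^{-1}$, and suppose that
\begin{equation}\label{eqMuniform}
\frac{m^2}{m+1}\ge\frac{2Bs(1+c^2)}{A}
\left(\sqrt{\ln\frac{ep}{s}}+\frac1{\sqrt2}
+\sqrt{\frac{A\ln(\eps^{-1})}{Bs(1+c^2)}}\right)^2 .
\end{equation}
Then, with probability at least $1-\eps$, for all $x\in\RR^d$ every solution $\hat x$
of \eqref{eqP} with $y=Mx$ satisfies
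\[
\norm{x-\hat x}_2\le\frac{2(1+\rho)^2}{\sqrt A\,(1-\rho)}\,
\frac{\sigma_s(\Omega x)_1}{\sqrt s}.
\]
\end{theorem}

Our proof gives the error bound with $\rho$ in place of $(1+\rho)^2$. It also lowers
the leading constant $2(1+c^2)$ in \eqref{eqMuniform} to $2c^2$, hence from $10$ to
$8$ as $\rho\to1$. (For the identity frame, the constant $8$ is in
\cite[Chapter~9]{FR}.) The versions for noisy measurements,
\cite[Theorems~6 and~11]{KR}, follow with no further work; see
Theorems~\ref{thNonuniformNoise} and~\ref{thUniformNoise} below.

Both theorems amount to showing that $\ker M$ avoids a set $T$ of unit vectors. If
$T$ is the sphere of a $k$-dimensional subspace and $g$ is a standard Gaussian vector,
then $\sup_{v\in T}\ip{g}{v}^2$ is a chi-square variable with $k$ degrees of freedom,
and each measurement removes one of them. Lemma~\ref{lmOneRow} shows that a
measurement costs at least this much for an arbitrary $T$. Thus $T$ is unlikely to
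survive $m$ measurements unless the squared supremum is of size about $m$ to begin with.

\subsection{Related work}

The use of Gordon's escape through a mesh theorem \cite{Gordon88} in sparse recovery
goes back to Rudelson and Vershynin \cite{RV}, and was developed in
\cite{Stojnic,CRPW}. Kabanava and Rauhut derive a version for frames from Gordon's
comparison lemma \cite{Gordon85}. Amelunxen, Lotz and Walvin \cite{ALW} obtain the
factor $B/A$ from a general condition number bound, and work with Slepian's
inequality and the kinematic formula for cones. Other bounds for the analysis model
are given in \cite{KRZ,GKM}; these also rely on escape-type theorems. Dual frames
were used together with restricted isometry conditions in \cite{LML}.

The statement of Theorem~\ref{thEscape} below is Gordon's. Its proof by
Lemma~\ref{lmOneRow} and induction over the rows is, to our knowledge, new. The
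closest earlier results belong to conic integral geometry. For a convex cone, the
squared length of the projection of $g$ is a mixture of chi-square variables
\cite{MT}, and Crofton's formula says that a random hyperplane section shifts the
weights by one \cite{SW,ALMT}. Lemma~\ref{lmOneRow} is a counterpart of these facts
that is proved directly. It needs no convexity of $T$ and allows for noise. We use
the first feature for uniform recovery and the second for robustness.

The other ingredients are known, and we include their short proofs. Rotating a pair
of Gaussian vectors is a device of Maurey and Pisier \cite{Pisier}.
Lemma~\ref{lmConcentration} is classical Gaussian concentration, proved by the
covariance argument of Bobkov, G\"otze and Houdr\'e \cite{BGH}. The thresholding in
Proposition~\ref{prWidth} follows \cite{Stojnic,CRPW,KR}. Theorem~\ref{thDescent} is
the recovery criterion of \cite{CRPW,KR}. Theorem~\ref{thWidthProperty} adapts to
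frames the width property of Kashin and Temlyakov \cite{KT}, in the robust form due
to Cahill and Mixon \cite{CM}.

\subsection{Notation}

We write $\sph$ for the unit sphere of $\RR^d$, $r_+=\max\{r,0\}$, and $\Omega_S$ for
the rows of $\Omega$ with indices in $S$. The expectation of $Z$ times the indicator
of an event $E$ is $\mean[Z;E]$. The variables $\gamma,\gamma_1,\gamma_2,\dots$ are
standard normal, and independent of each other and of everything else. We put
$\chi_0=0$, $\chi_k=(\gamma_1^2+\dots+\gamma_k^2)^{1/2}$ and
$E_k=\mean\chi_k=\sqrt2\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$. Since $E_mE_{m+1}=m$
and $E_{m+1}\le\sqrt{m+1}$, we have
\begin{equation}\label{eqEm}
E_m\ge m/\sqrt{m+1}.
\end{equation}
The letters $g,a$ denote independent standard Gaussian vectors in $\RR^d$, and
$\ell(T)=\mean\sup_{v\in T}\ip gv$ is the Gaussian width of $T\subset\sph$. An infimum
over the empty set is $+\infty$, so empty sets $T$ can be ignored in the recovery
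conditions below.

\section{Nonuniform recovery}

We first reduce Theorem~\ref{thNonuniform} to a lower bound for $\norm{Mv}_2$ on a set
of unit vectors, and then prove that bound. To treat uniform recovery at the same
time, we define, for $\xi\in\{-1,0,1\}^p$ with support $S$ and for $\beta\ge0$,
\[
T(\xi,\beta)=\left\{v\in\sph:\ \ip{\xi}{\Omega v}+\norm{\Omega_{S^c}v}_1
\le\beta\norm{\Omega v}_2\right\}.
\]
This section needs the case $\beta=0$, and the next one the case $\xi=0$.

\subsection{Recovery via descent directions}

\begin{theorem}\label{thDescent}
Let $\xi=\sgn(\Omega x)$ and $\tau\ge0$, and assume that $\norm{Mv}_2>\tau$ for all
$v\in T(\xi,0)$. Then $x$ is the only solution of \eqref{eqP} with $y=Mx$. If $\tau>0$
and $\norm{Mx-y}_2\le\eta$, then every solution $\hat x$ of \eqref{eqPnoise} satisfies
$\norm{x-\hat x}_2\le2\eta/\tau$.
\end{theorem}

\begin{proof}
Suppose that $v=z-x\ne0$ and $\norm{\Omega z}_1\le\norm{\Omega x}_1$. Then
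\[
\norm{\Omega x}_1\ge\ip{\xi}{\Omega z}+\norm{\Omega_{S^c}z}_1
=\norm{\Omega x}_1+\ip{\xi}{\Omega v}+\norm{\Omega_{S^c}v}_1 .
\]
So $v/\norm v_2\in T(\xi,0)$, and $\norm{Mv}_2>\tau\norm v_2$. This is impossible if
$Mz=Mx$. If $x$ and $z$ are both feasible for \eqref{eqPnoise}, then
$\norm{Mv}_2\le2\eta$, which gives the error bound.
\end{proof}

\subsection{Nonuniform recovery with Gaussian measurements}

For $\alpha\in\RR$, let
\[
g_\alpha=g\cos\alpha+a\sin\alpha,\qquad
a_\alpha=\frac{d}{d\alpha}g_\alpha=-g\sin\alpha+a\cos\alpha .
\]
For each fixed $\alpha$, these are again independent standard Gaussian vectors.

The following lemma describes the effect of one measurement vector $a$. When all
$b_v$ vanish, $X$ is the positive part of the Gaussian supremum over $T$, and $Y$ is
an upper bound for the supremum over $T\cap a^\perp$. The numbers $b_v$ will account
for noise.

\begin{lemma}\label{lmOneRow}
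Let $T\subset\sph$ be finite, and let $b_v\ge0$ for $v\in T$. Put
\[
h(u)=\max\big(\{0\}\cup\{\ip uv+b_v:v\in T\}\big),\qquad
X=h(g),\qquad Y=\inf_{|\alpha|<\pi/2}\frac{h(g_\alpha)}{\cos\alpha}.
\]
Then, for every measurable $F:[0,\infty)\to[0,\infty)$,
\[
\mean[F(X^2);X>0]=\mean[F(Y^2+\gamma^2);X>0].
\]
\end{lemma}

\begin{proof}
By uniqueness of the Laplace transform, it suffices to treat $F(q)=e^{-\lambda q/2}$
with $\lambda>0$. Consider the locally Lipschitz function
\[
f(\alpha)=\exp\left(-\frac{\lambda\,h(g_\alpha)^2}{2\cos^2\alpha}\right),
\qquad|\alpha|<\pi/2 .
\]
In the variable $r=\tan\alpha$, the quotient $h(g_\alpha)/\cos\alpha$ is the maximum
of $0$ and the convex functions $\ip{g+ra}{v}+b_v\sqrt{1+r^2}$. Hence $f$ never
increases after it has decreased, and
\begin{equation}\label{eqUnimodal}
e^{-\lambda Y^2/2}=\sup f
=\lim_{\alpha\downarrow-\pi/2}f(\alpha)+\int_{-\pi/2}^{\pi/2}f'(\alpha)_+\,d\alpha .
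\end{equation}
We take expectations. As $0\le Y\le X$, the left-hand side gives
$\PP(X=0)+\mean[e^{-\lambda Y^2/2};X>0]$. As $h(g_\alpha)$ has the law of $X$, the
limit gives $\PP(X=0)$ by dominated convergence.

For the integral, fix $\alpha$. If $h(g_\alpha)=0$, then $f'(\alpha)=0$. Otherwise
the maximum defining $h(g_\alpha)$ is almost surely attained at a single $v\in T$, and
\[
f'(\alpha)=\frac{\lambda\,h(g_\alpha)}{\cos^2\alpha}\,f(\alpha)\,
\big(-\ip{a_\alpha}{v}-h(g_\alpha)\tan\alpha\big).
\]
Here $v$ is a unit vector determined by $g_\alpha$. So, given $g_\alpha$, the
variable $-\ip{a_\alpha}{v}$ is standard normal, and
\[
\mean f'(\alpha)_+=\mean\left[\frac{\lambda X}{\cos^2\alpha}\,
e^{-\lambda X^2(1+\tan^2\alpha)/2}\,(\gamma-X\tan\alpha)_+;\,X>0\right].
\]
By Tonelli's theorem and the substitution $r=X\tan\alpha$, identity
\eqref{eqUnimodal} now yields
\[
\mean[e^{-\lambda Y^2/2};X>0]=\mean[e^{-\lambda X^2/2};X>0]\cdot
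\lambda\int_\RR e^{-\lambda r^2/2}\,\mean(\gamma-r)_+\,dr .
\]
The last factor is
$\sqrt{2\pi\lambda}\,\mean(\gamma-\gamma_1/\sqrt\lambda)_+=\sqrt{1+\lambda}$, because
$\gamma-\gamma_1/\sqrt\lambda$ is centered normal with variance $1+1/\lambda$.
Multiplying by $\mean e^{-\lambda\gamma^2/2}=1/\sqrt{1+\lambda}$ proves the claim.
\end{proof}

The same rotation controls the exponential moments of a Gaussian maximum.

\begin{lemma}\label{lmConcentration}
Let $T\subset\sph$ be finite and nonempty, and let $\varphi(u)=\max_{v\in T}\ip uv$.
Then $\mean e^{t\varphi(g)}\le e^{t\ell(T)+t^2/2}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $L(t)=\mean e^{t\varphi(g)}$. Multiply
$\varphi(g)-\varphi(a)=-\int_0^{\pi/2}\ip{\nabla\varphi(g_\alpha)}{a_\alpha}\,d\alpha$
by $e^{t\varphi(g)}$ and take expectations. Since
$g=g_\alpha\cos\alpha-a_\alpha\sin\alpha$, Gaussian integration by parts in
$a_\alpha$, with $g_\alpha$ fixed, gives
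\[
L'(t)-\ell(T)L(t)=t\int_0^{\pi/2}\sin\alpha\;
\mean\big[\ip{\nabla\varphi(g_\alpha)}{\nabla\varphi(g)}\,e^{t\varphi(g)}\big]\,d\alpha
\le tL(t),
\]
the gradients being unit vectors almost surely. Thus $(\ln L)'(t)\le\ell(T)+t$, and
$L(0)=1$.
\end{proof}

We now apply Lemma~\ref{lmOneRow} once for each row of $M$.

\begin{theorem}\label{thEscape}
Let $T\subset\sph$ be nonempty, $\tau\ge0$ and $t>0$. If $E_m\ge\ell(T)+\tau+t$, then
\[
\PP\Big(\inf_{v\in T}\norm{Mv}_2>\tau\Big)\ge1-e^{-t^2/2}.
\]
\end{theorem}

\begin{proof}
We show that, for arbitrary $\tau,t>0$,
\begin{equation}\label{eqGoal}
e^{tE_m}\,\PP\Big(\inf_{v\in T}\norm{Mv}_2<\tau\Big)\le e^{t(\ell(T)+\tau)+t^2/2}.
\end{equation}
The theorem follows by applying this to $\tau+\delta$ and letting $\delta\downarrow0$.
By exhausting a countable dense subset of $T$, we may assume in \eqref{eqGoal} that
$T$ is finite.

Let $a_1,\dots,a_m$ be the rows of $M$, and let $g$ be independent of $M$. For
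$0\le k\le m$, define
\[
T_k=\Big\{v\in T:\sum_{i\le k}\ip{a_i}{v}^2<\tau^2\Big\},\qquad
b_{k,v}=\Big(\tau^2-\sum_{i\le k}\ip{a_i}{v}^2\Big)^{1/2}\quad(v\in T_k).
\]
Let $h_k$ be the function of Lemma~\ref{lmOneRow} for these data, and put
\[
X_k=h_k(g),\qquad J_k=\mean\Big[e^{t\sqrt{X_k^2+\chi_k^2}};\,X_k>0\Big].
\]
For $k<m$, condition on $a_1,\dots,a_k$ and $\chi_k$, and apply Lemma~\ref{lmOneRow}
with $a=a_{k+1}$ and $\gamma=\gamma_{k+1}$. Writing $Y_k$ for the corresponding
infimum, we get
\begin{equation}\label{eqStep}
J_k=\mean\Big[e^{t\sqrt{Y_k^2+\chi_{k+1}^2}};\,X_k>0\Big].
\end{equation}
For $v\in T_{k+1}$ we have $b_{k+1,v}^2+\ip av^2=b_{k,v}^2$, so Cauchy--Schwarz gives
\[
(\ip gv+b_{k+1,v})\cos\alpha
=\ip{g_\alpha}{v}+b_{k+1,v}\cos\alpha-\ip av\sin\alpha
\le\ip{g_\alpha}{v}+b_{k,v}\le h_k(g_\alpha).
\]
Hence $X_{k+1}\le Y_k\le X_k$, and \eqref{eqStep} shows that $J_{k+1}\le J_k$. For
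$k=m-1$, we drop $Y_k$ from \eqref{eqStep} and use Jensen's inequality. Together with
Lemma~\ref{lmConcentration}, this gives
\[
e^{tE_m}\,\PP(X_{m-1}>0)\le J_{m-1}\le J_0\le\mean e^{t(\varphi(g)+\tau)}
\le e^{t(\ell(T)+\tau)+t^2/2}.
\]
Finally, if $\norm{Mv}_2<\tau$ for some $v\in T$, then $v\in T_{m-1}$ and
$|\ip{a_m}{v}|<b_{m-1,v}$, so that $h_{m-1}(a_m)>0$. The latter event has probability
$\PP(X_{m-1}>0)$, because $a_m$, like $g$, is independent of $a_1,\dots,a_{m-1}$.
This proves \eqref{eqGoal}.
\end{proof}

It remains to estimate the width. We expand $g$ in the canonical dual frame. The
coefficients are correlated, but the estimate involves only their variances.

\begin{proposition}\label{prWidth}
Let $\theta=\sqrt{2\ln(p/s)}$. If $\xi$ has support $S$ and $T(\xi,\beta)$ is
nonempty, then
\[
\ell(T(\xi,\beta))\le\sqrt{B/A}\,\Big(\beta\theta+\sqrt{\#S\,(1+\theta^2)+s}\Big).
\]
\end{proposition}

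\begin{proof}
The matrix $D=\Omega(\Omega^T\Omega)^{-1}$ satisfies $D^T\Omega=\mathrm{Id}$, and
$D^TD=(\Omega^T\Omega)^{-1}$ has norm at most $1/A$. Hence the entries of
$\zeta=\sqrt A\,Dg$ are centered normal with variance at most $1$, and
$\sqrt A\,\ip gv=\ip{\zeta}{\Omega v}$. Let $v\in T(\xi,\beta)$ and $u=\Omega v$.
Adding $\theta$ times the nonnegative number
$\beta\norm u_2-\ip\xi u-\sum_{i\notin S}|u_i|$ to $\ip\zeta u$, we obtain
\[
\ip\zeta u\le\beta\theta\norm u_2+\sum_{i\in S}(\zeta_i-\theta\xi_i)u_i
+\sum_{i\notin S}(|\zeta_i|-\theta)_+|u_i|\le\sqrt B\,(\beta\theta+R),
\]
where
$R^2=\sum_{i\in S}(\zeta_i-\theta\xi_i)^2+\sum_{i\notin S}(|\zeta_i|-\theta)_+^2$.
Each term of the first sum has mean at most $1+\theta^2$. Each term of the second has
mean at most
\[
\mean(|\gamma|-\theta)_+^2=\sqrt{\frac2\pi}\int_0^\infty r^2e^{-(r+\theta)^2/2}\,dr
\le e^{-\theta^2/2}=\frac sp .
\]
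Therefore $(\mean R)^2\le\mean R^2\le\#S\,(1+\theta^2)+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thNonuniform}]
Let $T=T(\sgn(\Omega x),0)$ and $t=\sqrt{2\ln(\eps^{-1})}$. Since $\#S\le s$ and
$2+\theta^2=2\ln(ep/s)$, Proposition~\ref{prWidth} gives
\[
\ell(T)\le\sqrt{2(B/A)\,s\ln(ep/s)} .
\]
So \eqref{eqMnonuniform} and \eqref{eqEm} imply $E_m\ge\ell(T)+t$. Now apply
Theorems~\ref{thEscape} and~\ref{thDescent} with $\tau=0$.
\end{proof}

The same proof with $\tau>0$ gives \cite[Theorem~6]{KR}, which reads as follows after
taking square roots in its hypothesis.

\begin{theorem}\label{thNonuniformNoise}
Let $x$ be $(p-s)$-cosparse, let $\tau>0$, and suppose that
\[
\frac{m}{\sqrt{m+1}}\ge\sqrt{\frac{2Bs}{A}\ln\frac{ep}{s}}+\sqrt{2\ln(\eps^{-1})}+\tau .
\]
Then, with probability at least $1-\eps$, every solution $\hat x$ of \eqref{eqPnoise}
with $\norm{Mx-y}_2\le\eta$ satisfies $\norm{x-\hat x}_2\le2\eta/\tau$.
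\end{theorem}

\section{Uniform recovery}

Fix $0<\rho<1$ and $c=1+\rho^{-1}$. For Theorem~\ref{thUniform} we use the set
\[
T_*=T(0,c\sqrt s)=\left\{v\in\sph:\norm{\Omega v}_1\le c\sqrt s\,\norm{\Omega v}_2\right\},
\]
which does not depend on the signal. The probabilistic work is already done, and only
a deterministic criterion is missing.

\subsection{$\Omega$-width property}

\begin{theorem}\label{thWidthProperty}
Let $\tau\ge0$, and assume that $\norm{Mv}_2>\tau$ for all $v\in T_*$. If
$\norm{\Omega z}_1\le\norm{\Omega x}_1$ and $\norm{M(z-x)}_2\le\tau\norm{z-x}_2$, then
\[
\norm{z-x}_2\le\frac{2\rho}{\sqrt A\,(1-\rho)}\,\frac{\sigma_s(\Omega x)_1}{\sqrt s}.
\]
\end{theorem}

\begin{proof}
We may assume that $v=z-x\ne0$. Let $S$ index $s$ largest absolute entries of
$\Omega x$, and write $\sigma=\norm{\Omega_{S^c}x}_1=\sigma_s(\Omega x)_1$. The
triangle inequality gives
\[
\norm{\Omega_Sx}_1+\sigma\ge\norm{\Omega z}_1
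\ge\norm{\Omega_Sx}_1-\norm{\Omega_Sv}_1+\norm{\Omega_{S^c}v}_1-\sigma ,
\]
that is, $\norm{\Omega v}_1\le2\norm{\Omega_Sv}_1+2\sigma$. By assumption
$v/\norm v_2\notin T_*$, so
\[
c\sqrt s\,\norm{\Omega v}_2<\norm{\Omega v}_1\le2\sqrt s\,\norm{\Omega v}_2+2\sigma .
\]
The claim follows from $c-2=(1-\rho)/\rho$ and
$\sqrt A\,\norm v_2\le\norm{\Omega v}_2$.
\end{proof}

\subsection{Uniform recovery from Gaussian measurements}

\begin{proof}[Proof of Theorem~\ref{thUniform}]
Proposition~\ref{prWidth} with $S=\emptyset$ and the inequality
$(c\theta+1)^2\le(1+c^2)(1+\theta^2)$ give
\begin{equation}\label{eqWidthUniform}
\ell(T_*)\le\sqrt{\frac{Bs}{A}}\,(c\theta+1)
\le\sqrt{\frac{2Bs(1+c^2)}{A}\ln\frac{ep}{s}} .
\end{equation}
So \eqref{eqMuniform} and \eqref{eqEm} imply $E_m\ge\ell(T_*)+t$ for
$t=\sqrt{2\ln(\eps^{-1})}$. By Theorem~\ref{thEscape}, the assumption of
Theorem~\ref{thWidthProperty} with $\tau=0$ holds with probability at least $1-\eps$.
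On this event, apply that theorem to any $x$ and $z=\hat x$, and note that
$\rho\le(1+\rho)^2$.
\end{proof}

We close with the version for noisy measurements.

\begin{theorem}\label{thUniformNoise}
Let $\tau>0$, and suppose that
\[
\frac{m}{\sqrt{m+1}}\ge\sqrt{\frac{Bs}{A}}\left(c\sqrt{2\ln\frac ps}+1\right)
+\sqrt{2\ln(\eps^{-1})}+\tau .
\]
Then, with probability at least $1-\eps$, for all $x$, $y$ and $\eta$ with
$\norm{Mx-y}_2\le\eta$, every solution $\hat x$ of \eqref{eqPnoise} satisfies
\[
\norm{x-\hat x}_2\le\max\left\{\frac{2\rho}{\sqrt A\,(1-\rho)}\,
\frac{\sigma_s(\Omega x)_1}{\sqrt s},\ \frac{2\eta}{\tau}\right\}.
\]
\end{theorem}

\begin{proof}
By \eqref{eqEm}, \eqref{eqWidthUniform} and Theorem~\ref{thEscape}, the assumption of
Theorem~\ref{thWidthProperty} holds with probability at least $1-\eps$. If
$\norm{\hat x-x}_2>2\eta/\tau$, then
$\norm{M(\hat x-x)}_2\le2\eta<\tau\norm{\hat x-x}_2$, and that theorem applies with
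$z=\hat x$.
\end{proof}

\begin{remark}
This contains \cite[Theorem~11]{KR}. There one assumes \eqref{eqMuniform} with its
right-hand side multiplied by $\tau_0^2/(\tau_0-1)^2$, where $\tau_0>1$. By
\eqref{eqWidthUniform}, Theorem~\ref{thUniformNoise} then applies with
$\tau=m/(\tau_0\sqrt{m+1})\ge\sqrt{m/2}/\tau_0$. The resulting noise term is at most
$2\sqrt2\,\tau_0\eta/\sqrt m$. The one in \cite{KR} carries the additional factor
$\sqrt{B/A}\,(3+\rho)/(1-\rho)>1$.
\end{remark}

\end{document}
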